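\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\keyword}[1]{\textbf{#1}}
\newcommand{\E}{\mathbb{E}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{comp}[thm]{Computation}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\title{A Kochen-Specker system has at least 20 vectors\\
       {\large (a proof without computer search)}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Kochen-Specker (KS) system is a finite set of directions in space
that cannot be marked with zeros and ones so that every orthogonal pair
has at most one~$1$ and every orthogonal triple has exactly one.
Uijlen and Westerbaan proved that such a system has at least 22 vectors.
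Their proof, like the later improvements, is an exhaustive computer search.

We give a short proof, which can be checked by hand, of the lower bound 20.
A random rotation shows that a KS system has many orthogonal pairs,
and Euler's formula shows that a small set of directions has few.
This falls short of the full theorem: systems of 20 or 21 vectors are
not excluded. The best earlier bound without a search that we know of is 10.
\end{abstract}

\section{Introduction}

\subsection{The experiment}

Measure the squared spin of a spin~1 particle along three perpendicular
axes. The outcome is zero along exactly one of them.
Suppose the outcome along each direction were settled beforehand,
regardless of which other directions are measured.
Marking the directions with outcome zero by~$1$, and the others by~$0$,
would then give a coloring of the following kind.

\begin{dfn}
A \keyword{010-coloring} of a set of directions in~$\mathbb{R}^3$ assigns
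$0$ or~$1$ to each direction, in such a way that
\begin{enumerate}
\item every orthogonal pair contains at most one~$1$ and
\item every pairwise orthogonal triple contains exactly one~$1$.
\end{enumerate}
A finite set of directions without a 010-coloring is a
\keyword{Kochen-Specker (KS) system}.
\end{dfn}

Kochen and Specker~\cite{ks} refuted the supposition with a system of
117 directions. Conway and Kochen found one with 31, see~\cite{peres}.
How many are necessary?

\subsection{Overview}

Arends, Ouaknine and Wampler~\cite{aow} proved the lower bound 18, and
Uijlen and Westerbaan~\cite{uw} raised it to 22, using some 300 CPU cores
for three months. Kirchweger, Peitl and Szeider~\cite{kps} and
Li, Bright and Ganesh~\cite{lbg} reached 24.
Recently Li and Ganesh~\cite{lg} and Bu, Wu and Xu~\cite{bwx} reached 25.
All these proofs generate candidate graphs by computer and then show
that no candidate is realized by vectors.
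Without a search, Williams and Constantin~\cite{wc} obtained the bound 10.
We prove the following.

\begin{thm}\label{thm:main}
A KS system has at least 20 vectors.
\end{thm}

This contains the theorem of~\cite{aow}, but it is two vectors short of
the theorem of~\cite{uw}. The proof enumerates no graphs and tests no
embeddings. Its only numerical work is to estimate two integrals.

The tools have been used before. Williams and Constantin rotate a KS system
at random against a fixed partial 010-coloring of the sphere; they credit
the averaging principle to Damian. Coloring vectors by the nearest of several
random vectors is the rounding method of Frieze and Jerrum~\cite{fj}.
Counting incidences by Euler's formula is standard for point-line
configurations, see~\cite{bp}.
What we add is to use three colors, to count bad pairs rather than
uncolored points, and to observe that a KS system needs \emph{two} bad pairs.

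In Subsection~\ref{sec:graphs} we bound the number of orthogonal pairs from
above. In Section~\ref{sec:bound} we bound it from below and deduce
the theorem. The spherical trigonometry is left to Section~\ref{sec:cube}.

\subsection{Kochen-Specker graphs}\label{sec:graphs}

We regard directions as points of the projective plane: the unit sphere
with antipodes identified, of area~$2\pi$.
The points orthogonal to~$v$ form a line~$v^\perp$ of length~$\pi$.

\begin{dfn}
The \keyword{graph} of a KS system has its points as vertices and its
orthogonal pairs as edges. We write~$n$ for the number of vertices,
$e$~for the number of edges, $d(v)$~for the degree of~$v$
and~$n_d$ for the number of vertices of degree~$d$.
\end{dfn}

Only one direction is orthogonal to two given ones.
Hence an edge lies in at most one triangle.
To bound~$e$, we use a classical consequence of Euler's formula.

\begin{fact}[Melchior~\cite{melchior}]\label{fact:melchior}
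Take finitely many lines in the real projective plane, not all through one
point. If~$k(x)$ is the number of lines through the intersection point~$x$,
then $\sum_x (k(x)-3)\leq -3$.
\end{fact}

Put $q(d)=(d-4)(d-5)/2$. This is zero for~$d=4,5$ and at least~$1$ for
every other integer.

\begin{prop}\label{prop:upper}
The graph of a KS system satisfies
\[
    10e+\sum_v q(d(v))\ \leq\ \frac{n(n+25)}{2}-3 .
\]
\end{prop}
\begin{proof}
Consider the~$n$ lines~$u^\perp$ with~$u$ in the system.
They are not concurrent: otherwise the vectors would be coplanar,
there would be no triangle, and the constant~$0$ would be a 010-coloring.
Two lines meet exactly once, so $\sum_x\binom{k(x)}2=\binom n2$.
With $g(k)=\binom k2+k-3$, Fact~\ref{fact:melchior} gives
$\sum_x g(k(x))\leq\binom n2-3$.

A vertex~$v$ lies on exactly~$d(v)$ of the lines.
As $g(k)\geq0$ for $k\geq2$ and $g(0),g(1)<0$, we get
$\sum_v g(d(v))\leq\binom n2-3$.
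Now substitute $g(d)=5d-13+q(d)$ and $\sum_v d(v)=2e$.
\end{proof}

\section{A lower bound without enumeration}\label{sec:bound}

The opposite estimate does not depend on the number of points.

\begin{prop}\label{prop:forty}
A KS system has at least 40 orthogonal pairs.
\end{prop}

The proof rests on a lemma about three colors. Call an edge
\keyword{bad} if its ends have the same color.

\begin{lem}\label{lem:two}
However the points of a KS system are given three colors,
at least two edges are bad.
\end{lem}
\begin{proof}
Suppose at most one edge is bad. We choose a color~$c$.
If there is a bad edge and it lies in a triangle, take the color of the third
vertex of that triangle. This differs from the color of the bad edge,
as no other edge is bad.
Otherwise, take any color that does not occur on a bad edge.

No two vertices of color~$c$ are adjacent.
A triangle without a bad edge has all three colors, so every triangle
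has exactly one vertex of color~$c$.
Assigning~$1$ to these vertices and~$0$ to the rest is a 010-coloring.
Contradiction.
\end{proof}

We will apply this to one fixed coloring of the projective plane.

\begin{dfn}
The \keyword{cube coloring} gives $v=(v_1,v_2,v_3)$ the color~$i$ for
which~$|v_i|$ is largest. Points with a tie form a null set and are ignored.
Let~$\ell(v)$ be the length of the part of~$v^\perp$ that has the
same color as~$v$. We call~$v$ a \keyword{corner point} if $\ell(v)>\pi/4$.
For a uniformly random point~$v$, put
\[
    \mu=\E\,\frac{\ell(v)}{\pi}
    \qquad\text{and}\qquad
    \nu=\E\,\max\Bigl(\frac{4\ell(v)}{\pi}-1,\ 0\Bigr).
\]
\end{dfn}

The next two statements are proved in Section~\ref{sec:cube}.

\begin{lem}\label{lem:corner}
We have $\ell(v)\leq\pi/3$ for all~$v$.
Two orthogonal corner points have different colors.
\end{lem}

\begin{comp}\label{comp:constants}
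We have $\mu<0.05033$ and $\nu>0.004$.
\end{comp}

\begin{proof}[Proof of Proposition~\ref{prop:forty}]
Apply a uniformly random rotation to the system and give it the cube coloring.
Each vertex~$v$ is uniformly distributed and, given its position,
each of its neighbors is uniformly distributed on~$v^\perp$.
So each edge is bad with probability~$\mu$.
By Lemma~\ref{lem:two} we have $\mu e\geq2$, and hence~$e>39$.
\end{proof}

\begin{cor}\label{cor:nineteen}
A KS system has at least 19 vectors.
\end{cor}
\begin{proof}
For $n\leq18$, Proposition~\ref{prop:upper} gives $10e\leq384$.
\end{proof}

To gain another vector, we repair the coloring at the corner points.

\begin{prop}\label{prop:repair}
The graph of a KS system satisfies $\mu e-\nu(n_4+2n_5)\geq2$.
\end{prop}
\begin{proof}
Rotate and color as before. Let~$B$ be the number of bad edges
and~$B_v$ the number of those at~$v$.
Let~$W$ be the set of vertices of degree $4$ or~$5$ that land on corner points.
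By Lemma~\ref{lem:corner}, no bad edge has both ends in~$W$.
Erasing the colors on~$W$ therefore removes exactly $\sum_{v\in W}B_v$ bad edges.

Recolor the vertices of~$W$ one by one. Each has at most five neighbors, so we
can give it a color that at most one of its already colored neighbors has.
This creates at most~$|W|$ bad edges. By Lemma~\ref{lem:two},
\begin{equation}\label{eq:repair}
    B-\sum_{v\in W}(B_v-1)\ \geq\ 2 .
\end{equation}

Given the position of~$v$, the expectation of $B_v-1$ is $d(v)y-1$,
where $y=\ell(v)/\pi$. Thus a vertex of degree~$4$ contributes~$\nu$
to the expectation of the sum in~\eqref{eq:repair}.
A vertex of degree~$5$ contributes at least~$2\nu$,
because $5y-1\geq2(4y-1)$ for $y\leq1/3$. Finally, $\E B=\mu e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Corollary~\ref{cor:nineteen}, only $n=19$ has to be excluded.
Write $Q=\sum_v q(d(v))$. Proposition~\ref{prop:upper} says $10e+Q\leq415$,
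so by Proposition~\ref{prop:forty} there are two cases.
\begin{enumerate}
\item Suppose $e=40$. Then $Q\leq15$, so at least four vertices have
degree $4$ or~$5$. But
\[ 40\mu-4\nu<2.0132-0.016<2, \]
contrary to Proposition~\ref{prop:repair}.

\item Suppose $e=41$. Then $Q\leq5$ and $\sum_v(d(v)-4)=6$. Adding these gives
\[ \sum_v \tfrac12\,(d(v)-3)(d(v)-4)\ \leq\ 11 . \]
No term is negative, and the degrees $6,7,8,9,\dots$ contribute
$3,6,10,15,\dots$. So the degrees above~$5$ consist of at most three~$6$'s,
or a~$7$ and at most one~$6$, or a single~$8$.
In each case they contribute at most~$9$ to $\sum_v(d(v)-3)=25$.
Hence $n_4+2n_5\geq16$. But
\[ 41\mu-16\nu<2.06353-0.064<2, \]
again contrary to Proposition~\ref{prop:repair}. \qedhere
\end{enumerate}
\end{proof}

\section{The cube coloring}\label{sec:cube}

We first find~$\ell$. The projective plane consists of twelve copies, under
the symmetries of the cube, of the region of points $v=(a,b,1)$
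with $0\leq a,b<1$. For such a~$v$, the points of~$v^\perp$
with the color of~$v$ are
\begin{equation}\label{eq:arc}
    (-x,-y,1)\qquad\text{with}\quad ax+by=1\quad\text{and}\quad |x|,|y|<1 .
\end{equation}
If $a+b\leq1$ there are none, and $\ell(v)=0$.
Otherwise~$v$ lies in the spherical triangle~$\Delta$ with vertices
\[ m_1=(1,0,1),\qquad m_2=(0,1,1)\qquad\text{and}\qquad(1,1,1). \]
In that case the points~\eqref{eq:arc} have $x,y>0$ and form the arc
from $(-b,a-1,b)$ to $(b-1,-a,a)$.
On the great circle orthogonal to~$v$, this arc is the intersection of the
half circles $u\cdot m_1>0$ and $u\cdot m_2>0$. Consequently
\[ \ell=\pi-\gamma, \]
where~$\gamma$ is the angle at~$v$ of the spherical triangle~$m_1vm_2$.

Let~$\alpha$ and~$\beta$ be the angles of that triangle at~$m_1$ and~$m_2$,
let~$A$ be its area and let~$\rho_i$ be the distance from~$v$ to~$m_i$.
The base~$m_1m_2$ has length~$\pi/3$, and the base angles of~$\Delta$ equal
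\[ \omega=\arcsin(1/\sqrt3)=0.6154797\ldots \]
So $(\alpha,\beta)\in(0,\omega)^2$ are coordinates on the interior of~$\Delta$.
The cosine rule for angles and Girard's formula give
\begin{equation}\label{eq:ell}
    \cos\ell=\cos\alpha\cos\beta-\tfrac12\sin\alpha\sin\beta,
    \qquad A=\alpha+\beta-\ell .
\end{equation}
We denote partial derivatives by subscripts.
Increasing~$\alpha$ adds a thin sector of radius~$\rho_1$ to the triangle,
so $A_\alpha=1-\cos\rho_1$. Likewise $A_\beta=1-\cos\rho_2$.
In our coordinates, the triangle~$m_1vm_2$ is the rectangle
$(0,\alpha)\times(0,\beta)$.
Hence the area element is $D\,d\alpha\,d\beta$ with $D=A_{\alpha\beta}$.
By differentiating~\eqref{eq:ell}, and then by the sine rule,
\begin{equation}\label{eq:density}
    D=\frac{3\sin\alpha\sin\beta}{4\sin^3\ell}
     =\frac{\sin\rho_1\sin\rho_2}{\sin\gamma}.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:corner}]
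We may assume $v=(a,b,1)$ lies in~$\Delta$.
Both $\ell_\alpha=\cos\rho_1$ and $\ell_\beta=\cos\rho_2$ are positive,
so $\ell\leq\ell(\omega,\omega)=\pi/3$.

Put $r=a+b$. From the endpoints of the arc, and from $ab\geq r-1$, we find
\[
    \tan\ell=\frac{(r-1)\sqrt{1+r^2-2ab}}{r-r^2+3ab}
    \ \leq\ \frac{\sqrt{r^2-2r+3}}{3-r}.
\]
The right side is at most~$1$ when $r\leq3/2$.
So if~$v$ is a corner point, then $a+b>3/2$.
If a point~\eqref{eq:arc} were a corner point too, then by symmetry $x+y>3/2$.
This is impossible, as it would give
\[ 1=ax+by\geq(a+x-1)+(b+y-1)>1. \qedhere \]
\end{proof}

It remains to prove Computation~\ref{comp:constants}.
There are twelve copies of~$\Delta$ in a plane of area~$2\pi$, so
\[
    \mu=\frac{6}{\pi^2}\iint \ell\,D
    \qquad\text{and}\qquad
    \nu=\frac{24}{\pi^2}\iint\max\Bigl(\ell-\frac\pi4,\ 0\Bigr)D ,
\]
where double integrals are taken over~$(0,\omega)^2$
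with respect to $d\alpha\,d\beta$.

\begin{proof}[Proof that $\mu<0.05033$]
We use $\ell=\alpha+\beta-A$ and begin with the last term.
Let $A_0=2\omega-\pi/3$ be the area of~$\Delta$,
and put $\tau=\tan(\rho_1/2)\tan(\rho_2/2)$.
The area of a spherical triangle is given in terms of two sides and their angle by
$\tan(A/2)=\tau\sin\gamma/(1+\tau\cos\gamma)$.
As $\tau\leq1$ and $\cos\gamma\leq-1/2$,
\[
    \frac A2\ \geq\ \sin\frac A2
    =\frac{\tau\sin\gamma}{\sqrt{1+2\tau\cos\gamma+\tau^2}}
    \ \geq\ \tau\sin\gamma .
\]
By~\eqref{eq:density}, $A_\alpha A_\beta=D\,\tau\sin\gamma\leq AD/2$.
Thus $(A^2)_{\alpha\beta}=2A_\alpha A_\beta+2AD\leq3AD$.
Since~$A$ vanishes when $\alpha=0$ or $\beta=0$, integration gives
\begin{equation}\label{eq:AD}
    \iint AD\ \geq\ \frac{A_0^2}{3}\ >\ 0.011256 .
\end{equation}

Next, put $f(\alpha)=\ell(\alpha,\omega)$ and $L=\int_0^\omega f$.
By symmetry and integration by parts,
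\begin{equation}\label{eq:parts}
    \iint(\alpha+\beta)D
    =2\omega A_0-2\int_0^\omega A(\alpha,\omega)\,d\alpha
    =2L+\omega^2-\frac{2\pi\omega}{3}
    \ <\ 2L-0.910242 .
\end{equation}
We bound~$L$ by Simpson's rule, which overestimates when the fourth derivative
is positive. By~\eqref{eq:ell},
$\cos f=\sqrt{2/3}\,\cos\alpha-\sqrt{1/12}\,\sin\alpha$,
a sinusoid of amplitude~$\sqrt3/2$. With $c=\cot f$ this yields, in turn,
\[
    (f')^2=\frac{3-c^2}{4},\qquad
    f''=\frac{c(1+c^2)}{4},\qquad
    f^{(4)}=\frac{c(1+c^2)(23+24c^2-15c^4)}{16}.
\]
As $\omega\leq f\leq\pi/3$, we have $0<c\leq\sqrt2$, and so $f^{(4)}>0$.
The five values we need, rounded up, are:
\begin{center}
\begin{tabular}{l|lllll}
$\alpha$    & $0$       & $\omega/4$ & $\omega/2$ & $3\omega/4$ & $\omega$\\ \hline
$f(\alpha)$ & $0.61548$ & $0.70347$  & $0.80835$  & $0.92421$   & $1.04720$
\end{tabular}
\end{center}
With weights $1,4,2,4,1$ they add up to~$9.7901$.
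Hence $L\leq9.7901\,\omega/12<0.50214$.
Together with \eqref{eq:AD} and~\eqref{eq:parts} this gives
$\iint\ell D<0.082782$, and so $\mu<0.05033$.
\end{proof}

\begin{proof}[Proof that $\nu>0.004$]
Write $\alpha=\sigma+\delta$ and $\beta=\sigma-\delta$,
so that $d\alpha\,d\beta=2\,d\sigma\,d\delta$.
Then $\sin\alpha\sin\beta=\sin^2\sigma-\sin^2\delta$,
and~\eqref{eq:ell} becomes
\[ \sin^2(\ell/2)=\tfrac34\sin^2\sigma+\tfrac14\sin^2\delta . \]
Therefore $\ell\geq\varphi$, where
$\varphi=2\arcsin\bigl(\tfrac{\sqrt3}2\sin\sigma\bigr)$.
The function~$\varphi$ is increasing and concave in~$\sigma$.
It equals~$\pi/3$ at~$\omega$ and~$\pi/4$ at~$\omega-h$, where
\[
    \sin^2(\omega-h)=\frac{2-\sqrt2}{3}>0.195
    \qquad\text{and so}\qquad 0.1577<h<0.1578 .
\]
We integrate only over the part of the square where $\sigma=\omega-t$
and $|\delta|<t<h$. There, concavity gives
$\varphi-\frac\pi4\geq\frac\pi{12}(1-t/h)$.

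The function $(x-\pi/4)/\sin^3x$ increases on $[\pi/4,\pi/3]$, since its
logarithmic derivative is at least $12/\pi-3$. Moreover, the maximum of
$\sin x\cos^3x$ is $3\sqrt3/16$, so
\[
    \frac{3\sin^2\sigma}{4\sin^3\varphi}
    =\frac1{8\sin(\varphi/2)\cos^3(\varphi/2)}
    \ \geq\ \frac2{3\sqrt3}.
\]
With~\eqref{eq:density} we obtain
\[
    \Bigl(\ell-\frac\pi4\Bigr)D
    \ \geq\ \Bigl(\varphi-\frac\pi4\Bigr)
        \frac{3(\sin^2\sigma-\sin^2\delta)}{4\sin^3\varphi}
    \ \geq\ \frac{\pi}{18\sqrt3}\Bigl(1-\frac th\Bigr)
        \Bigl(1-\frac{\delta^2}{0.195}\Bigr).
\]
Integrating this polynomial gives
\[
    \nu\ \geq\ \frac{16}{3\sqrt3\,\pi}
        \Bigl(\frac{h^2}{6}-\frac{h^4}{11.7}\Bigr)
    \ >\ 0.98\cdot0.00409\ >\ 0.004 . \qedhere
\]
\end{proof}

\section{Conclusion and future research}

Every coloring of a KS system with three colors has two bad edges, while a
random cube coloring makes only about one edge in twenty bad.
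Melchior's inequality turns this into the bound 19,
and a local repair of the coloring into the bound 20.

We have not reached the bound 22 of~\cite{uw}.
By Propositions~\ref{prop:upper} and~\ref{prop:forty}, what is left to exclude
is a system of 20 vectors with 40 to 44 orthogonal pairs,
or of 21 vectors with 40 to 48.
Our estimates do not suffice for this: they allow, for example,
four vertices of degree~$6$ together with sixteen of degree~$4$.
For these two sizes, the computer searches are still the only proofs we know.

The argument uses the triangles of the graph only in Lemma~\ref{lem:two}.
A sharper form of that lemma, which takes into account how the triangles
meet, seems the natural next step.

\end{document}
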